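\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz,hyperref}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Obs}[Th]{Observation}

\DeclareMathOperator{\qstab}{QSTAB}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\boxrow}[3]{\foreach \j in {#2,...,#3}{\draw (\j,#1) rectangle ++(1,1);}}

\title[Period collapse in dent-free polyominoes]{Northeast chains and period collapse in dent-free polyominoes}
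\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Liu showed that the number of fillings of a moon polyomino whose northeast chains have weight at most $k$ is a polynomial in $k$, although the associated polytope need not be a lattice polytope. We prove the same for every polyomino that has no dent, whether or not it is convex or has holes. Here a dent is a rectangle of size at least $3\times 3$ from which exactly the northwest and southeast corners are missing. Polynomiality persists when the row and column sums are prescribed and stretched, and equivalent dent-free polyominoes have the same polynomial. The proof uses Gr\"obner bases and semi-invariants of quivers. We also show that no size of dent can be allowed, and that polynomiality fails for a convex polyomino with $14$ boxes.
\end{abstract}

\maketitle

\section{Introduction}

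A \emph{northeast chain} in a polyomino $D$ is a weakly increasing sequence of boxes lying in a common rectangle of $D$. Bounding the weight of every such chain by $1$ defines a rational polytope $\qstab(D)$ of nonnegative labelings of $D$. Its Ehrhart function $L_D(k)$ counts the nonnegative integer fillings of $D$ whose chains all have weight at most $k$. When $D$ is a partition shape, $\qstab(D)$ is one of Stanley's chain polytopes \cite{stanley}, so $L_D$ is a polynomial. In general the polytope has fractional vertices, and Ehrhart's theorem gives only a quasi-polynomial.

Rubey \cite{rubey} used promotion to construct bijections between fillings of \emph{moon polyominoes} that differ by permuting rows and columns. Johnson and Liu \cite{JL} lifted these bijections to piecewise-linear maps between the corresponding polytopes. They concluded that equivalent moon polyominoes have the same Ehrhart function. Since every moon polyomino is equivalent to a partition shape, this function is a polynomial, an instance of \emph{period collapse}. Invariance under rearrangement has been found in other settings as well: for almost-moon polyominoes by Poznanovi\'c and Yan \cite{PY}, for last passage percolation by Dauvergne \cite{dauvergne}, and for colored vertex models by Galashin \cite{galashin}. These results compare one shape with another and do not address polynomiality.

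In this paper we show that period collapse follows from a local condition. A \emph{dent} is a rectangle with at least three rows and three columns that lies in $D$ except for its northwest and southeast corners; see Figure~\ref{fig:intro}. The name is taken from Jel\'inek and Karpilovskij \cite{JK}, who studied skew shapes avoiding this pattern. Our main result, Theorem~\ref{th:main}, states that \emph{$L_D$ is a polynomial for every polyomino $D$ without a dent}, and that it depends only on the equivalence class of $D$. It also gives polynomiality under stretching when all row and column sums are prescribed. A dent-free polyomino need not be equivalent to any polyomino with a lattice polytope (Example~\ref{ex:loops}), so the straightening argument of \cite{JL} is not available.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45,thick]
\begin{scope}[shift={(0,2)}]
\boxrow{0}{0}{2}\boxrow{1}{0}{3}\boxrow{2}{1}{3}
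\end{scope}
\begin{scope}[shift={(7,0)}]
\boxrow{1}{1}{3}\boxrow{3}{1}{6}\boxrow{4}{3}{4}\boxrow{5}{4}{6}
\draw (1,2) rectangle ++(1,1);\draw (3,2) rectangle ++(1,1);\draw (6,4) rectangle ++(1,1);
\end{scope}
\begin{scope}[shift={(18,1)}]
\boxrow{0}{0}{1}\boxrow{1}{0}{2}\boxrow{2}{0}{3}\boxrow{3}{1}{3}\boxrow{4}{2}{3}
\end{scope}
\end{tikzpicture}
\caption{A dent; a dent-free polyomino with two holes; and a convex polyomino whose Ehrhart function is not a polynomial.}
\label{fig:intro}
\end{figure}

It is natural to ask whether $L_D$ is a polynomial for all polyominoes, or at least for all convex ones. Both answers are negative. For each size of dent there is a polyomino whose only dent has that size and whose Ehrhart function is not a polynomial (Theorem~\ref{th:onedent}). The convex polyomino on the right of Figure~\ref{fig:intro} has an Ehrhart quasi-polynomial of period $2$ (Theorem~\ref{th:convex}).

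The proof passes through a space $A_k(D)$ of polynomials that have degree at most $k$ along certain lines. We show that $L_D(k)=\dim A_k(D)$ for all $k$ exactly when $D$ is dent-free. For rectangles and partition shapes, this is closely related to the monomial bases of Feigin, Fourier, and Littelmann \cite{FFL} and of Biswal and Fourier \cite{BF}. We then show that $\dim A_k(D)$ is eventually a polynomial for every $D$. This step is modeled on the polynomiality theorem of Derksen and Weyman for quiver semi-invariants \cite{DW}, and on Hirai's computation of degrees of determinants by minimizing over lattices \cite{hirai}. Our results extend the Ehrhart-theoretic conclusions of \cite{JL}. We do not extend their piecewise-linear maps or their statistics for several disjoint chains.

Section~\ref{sec:background} contains definitions and known results. Section~\ref{sec:groebner} compares $L_D(k)$ with $\dim A_k(D)$. Section~\ref{sec:ehrhart} states and proves the main theorem, assuming a result on $\dim A_k(D)$ that is proved in Section~\ref{sec:quiver}. Section~\ref{sec:dents} constructs the counterexamples.

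\section{Background}\label{sec:background}

\subsection{Polyominoes and dents}
A \emph{polyomino} is a nonempty finite subset $D\subset\Z^2$. We draw the box $(i,j)$ at height $i$ and horizontal position $j$, and we give $\Z^2$ the product order. A \emph{row} of $D$ is a maximal horizontal segment of boxes, a \emph{column} is a maximal vertical segment, and a \emph{line} is a row or a column. Thus several rows may have the same height. A \emph{rectangle of $D$} is a product of intervals $I\times J\subseteq D$.

\begin{Def}
A \emph{dent} of $D$ is a set $[i_1,i_2]\times[j_1,j_2]$ with $i_2-i_1\geq2$ and $j_2-j_1\geq 2$ whose elements outside $D$ are exactly $(i_1,j_2)$ and $(i_2,j_1)$. If $D$ has no dent, it is \emph{dent-free}.
\end{Def}

Only one of the two diagonal directions is forbidden. The mirror image of a dent is allowed.

\begin{Def}
An \emph{equivalence} of polyominoes is a bijection $D\to D'$ that induces bijections on rows, on columns, and on maximal rectangles.
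\end{Def}

A polyomino is \emph{convex} if it has at most one row at each height and at most one column at each position. Its maximal rectangles are then its maximal subsets of the form $I\times J$, with $I$ and $J$ arbitrary sets. Hence two convex polyominoes that differ by permuting rows and columns are equivalent.

\subsection{Stable set polytopes}
A \emph{chain} of $D$ is a totally ordered subset of a rectangle of $D$. For $x\in\R^D$, let $H_D(x)$ be the largest sum of the entries of $x$ over a chain, and put
\[\qstab(D)=\{x\in\R_{\geq0}^D: H_D(x)\leq 1\}.\]
The chains are the cliques of a graph $G_D$ on $D$, and $\qstab(D)$ is the clique constraint stable set polytope of $G_D$. The polytope of a graph is a lattice polytope if and only if the graph is perfect \cite{chvatal}, that is, if and only if neither the graph nor its complement has an induced odd cycle of length at least $5$ \cite{SPGT}.

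A \emph{filling} is an element $x\in\Z_{\geq0}^D$. Its \emph{margins} are the sums $\gamma_h(x)$ of its entries along the lines $h$ of $D$. Let $L_D(k)$ be the number of fillings with $H_D(x)\leq k$, and let $L_D(k;\gamma)$ be the number of these with margins $\gamma$. By Ehrhart's theorem, $L_D(k)$ is a quasi-polynomial for $k\geq0$, and $L_D(nk;n\gamma)$ is a quasi-polynomial in $n$ for $n\geq1$.

\subsection{Moon polyominoes and skew shapes}
A \emph{moon polyomino} is a convex polyomino in which the sets of positions occupied by any two rows are nested. A \emph{skew shape} is a polyomino $D$ such that $p\leq q\leq r$ and $p,r\in D$ imply $q\in D$. Partition shapes are skew shapes. Moon polyominoes and skew shapes are dent-free.

We need the following result only for unions of two rectangles.

\begin{Th}[{\cite[Section 4]{JL}; see also \cite{rubey}}]\label{th:JL}
Every moon polyomino $M$ is equivalent to a partition shape $\lambda$, and $L_M(k)=L_\lambda(k)$ for all $k$.
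\end{Th}

\section{Chains and Gr\"obner Bases}\label{sec:groebner}

We regard a point $X\in\C^D$ as a matrix that vanishes outside $D$, and we write $\C[X]$ for the ring of polynomial functions on $\C^D$. A \emph{rank one direction} is a point $\xi\otimes\eta\in\C^D$ that has entries $\xi_i\eta_j$ on some rectangle of $D$ and is zero elsewhere.

\begin{Def}
Let $A_k(D)$ be the space of all $f\in\C[X]$ such that $s\mapsto f(X+sY)$ has degree at most $k$ for every $X\in\C^D$ and every rank one direction $Y$.
\end{Def}

Clearly $A_j(D)A_k(D)\subseteq A_{j+k}(D)$. Rescaling a line of $D$ permutes the rank one directions, so $A_k(D)=\bigoplus_\gamma A_k(D)_\gamma$ is graded by the margins of monomials. An equivalence $D\to D'$ matches the rank one directions of $D$ with those of $D'$, which gives the following.

\begin{Obs}\label{obs:equiv}
An equivalence induces isomorphisms $A_k(D)_\gamma\cong A_k(D')_{\gamma'}$, where $\gamma'$ corresponds to $\gamma$.
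\end{Obs}

Let $S=\C[y_p:p\in D]$ act on $\C[X]$ by $y_p=\partial/\partial X_p$. A polynomial lies in $A_k(D)$ exactly when it is killed by $(\sum\xi_i\eta_jy_{ij})^{k+1}$ for each rank one direction. Expanding in $\xi$ and $\eta$, this says that it is killed by the set $\GG_k(D)$ of all polynomials
\[\sum_x\prod_p\frac{y_p^{x_p}}{x_p!},\]
where $x$ runs over the fillings of one rectangle of $D$ with fixed row and column sums, and with total $k+1$. Hence $A_k(D)_\gamma$ is dual to $(S/\langle\GG_k(D)\rangle)_\gamma$. It suffices to use maximal rectangles, and $\GG_k(D')\subseteq\GG_k(D)$ when $D'\subseteq D$.

Order the monomials $y^x$ by degree, then by $\sum ij\,x_{ij}$, and then lexicographically.

\begin{Prop}\label{prop:ineq}
We have $\dim A_k(D)_\gamma\leq L_D(k;\gamma)$. Equality holds for all $\gamma$ if and only if $\GG_k(D)$ is a Gr\"obner basis.
\end{Prop}

\begin{proof}
Let $i<i'$ and $j<j'$. Moving one unit from each of $(i,j')$ and $(i',j)$ to each of $(i,j)$ and $(i',j')$ preserves the margins and increases $\sum ij\,x_{ij}$. Also, a filling of a rectangle that is supported on a chain is determined by its row and column sums. Therefore the initial monomials of $\GG_k(D)$ are exactly the monomials of degree $k+1$ supported on a chain. A monomial $y^x$ is divisible by none of these if and only if $H_D(x)\leq k$. Such monomials span $S/\langle\GG_k(D)\rangle$, and they are independent there if and only if $\GG_k(D)$ is a Gr\"obner basis.
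\end{proof}

\begin{Lemma}\label{lem:base}
If $D$ is a skew shape or a moon polyomino, then $\GG_k(D)$ is a Gr\"obner basis.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:ineq} it suffices to show that $\dim A_k(D)\geq L_D(k)$.

Let $D$ be a skew shape. Every totally ordered subset of $D$ is then a chain. If $x\neq0$ is a filling, subtracting $1$ from the minimal elements of its support lowers $H_D(x)$ by $1$. So a filling with $H_D(x)\leq k$ is a sum of at most $k$ indicator vectors of antichains. For an antichain $U$, take the minor of $X$ on the heights and positions of $U$. It lies in $A_1(D)$, since a determinant is affine along any rank one line. Its smallest term is $\pm\prod_{p\in U}X_p$. The product of these minors is an element of $A_k(D)$ with smallest term $\pm X^x$, and these products are independent.

The case of a moon polyomino now follows from Theorem~\ref{th:JL} and Observation~\ref{obs:equiv}.
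\end{proof}

The next lemma is where the hypothesis on dents is used.

\begin{Lemma}\label{lem:pairs}
If two maximal rectangles of a dent-free polyomino $D$ intersect, then their union is a moon polyomino or a skew shape.
\end{Lemma}

\begin{proof}
Let the rectangles be $I\times J$ and $I'\times J'$. If $I\subseteq I'$, then $I\times(J\cup J')$ is a rectangle of $D$, so $J'\subseteq J$ by maximality and the union is a moon polyomino. The other three inclusions are symmetric.

Otherwise we may assume that both endpoints of $I'$ exceed those of $I$. If both endpoints of $J'$ are less than those of $J$, then the union is a skew shape. In the remaining case both endpoints of $J'$ exceed those of $J$. By maximality of $I\times J$, neither $(I'\setminus I)\times(J\setminus J')$ nor $(I\setminus I')\times(J'\setminus J)$ is contained in $D$. Choose $(i_2,j_1)\notin D$ in the first set with $i_2-j_1$ minimal, and $(i_1,j_2)\notin D$ in the second with $i_1-j_2$ maximal. Then $[i_1,i_2]\times[j_1,j_2]$ is a dent, a contradiction.
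\end{proof}

\begin{Th}\label{th:groebner}
The following are equivalent for a polyomino $D$.
\begin{enumerate}[(a)]
\item $D$ is dent-free.
\item $\dim A_k(D)_\gamma=L_D(k;\gamma)$ for all $k$ and $\gamma$.
\item $\dim A_1(D)=L_D(1)$.
\end{enumerate}
\end{Th}

\begin{proof}
Assume (a). We apply Buchberger's criterion to $\GG_k(D)$. Take two of its elements, coming from maximal rectangles $R$ and $R'$. If $R$ and $R'$ are disjoint, the two initial monomials are coprime. Otherwise $\GG_k(R\cup R')$ is a Gr\"obner basis by Lemmas~\ref{lem:base} and~\ref{lem:pairs}. The $S$-polynomial then has a standard representation in terms of $\GG_k(R\cup R')\subseteq\GG_k(D)$. Thus $\GG_k(D)$ is a Gr\"obner basis, and (b) holds. Clearly (b) implies (c).

Now suppose that $D$ has a dent. Use the labels $1,2,3$ for its first height, an intermediate height, and its last height, and likewise for positions. The ideal $\langle\GG_1(D)\rangle$ contains
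\[y_{33}(y_{11}y_{22}+y_{12}y_{21})-y_{11}(y_{22}y_{33}+y_{23}y_{32})=y_{12}y_{21}y_{33}-y_{11}y_{23}y_{32}.\]
Both monomials on the right are fillings with $H_D=1$. So $\GG_1(D)$ is not a Gr\"obner basis, and (c) fails.
\end{proof}

\section{The Ehrhart Theory of Dent-Free Polyominoes}\label{sec:ehrhart}

We can now state the main theorem.

\begin{Th}\label{th:main}
Let $D$ be a dent-free polyomino.
\begin{enumerate}[(a)]
\item The Ehrhart function $L_D(k)$ of $\qstab(D)$ is a polynomial.
\item For every $k\geq1$ and every vector of margins $\gamma$, the function $n\mapsto L_D(nk;n\gamma)$ is a polynomial for $n\geq1$.
\item If $D'$ is dent-free and equivalent to $D$, then $L_D(k;\gamma)=L_{D'}(k;\gamma')$ for all $k$ and corresponding margins $\gamma,\gamma'$. In particular, $\qstab(D)$ and $\qstab(D')$ have the same Ehrhart polynomial.
\end{enumerate}
\end{Th}

\begin{Ex}\label{ex:loops}
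Let $D$ be the middle polyomino of Figure~\ref{fig:intro}, with southwest box $(1,1)$. Its only $2\times2$ square is $[3,4]\times[3,4]$, so it is dent-free. In any equivalent polyomino, two boxes are adjacent if they share a line or if they form one particular diagonal of this square. Depending on the diagonal, one of
\[(3,3),(4,4),(5,4),(5,6),(3,6)\qquad\text{and}\qquad(3,4),(4,3),(1,3),(1,1),(3,1)\]
is an induced $5$-cycle. So no polyomino equivalent to $D$ has a lattice polytope, yet $L_D$ is a polynomial.
\end{Ex}

The remaining ingredient holds for all polyominoes. We prove it in Section~\ref{sec:quiver}.

\begin{Th}\label{th:hilbert}
For any polyomino $D$, the function $k\mapsto\dim A_k(D)$ agrees with a polynomial for large $k$. For any $k\geq 1$ and $\gamma$, the function $n\mapsto\dim A_{nk}(D)_{n\gamma}$ agrees with a polynomial for large $n$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{th:main}]
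By Theorems~\ref{th:groebner} and~\ref{th:hilbert}, the functions in (a) and (b) are eventually polynomials. They are also quasi-polynomials on the whole stated range, so they are polynomials there. Part (c) follows from Theorem~\ref{th:groebner} and Observation~\ref{obs:equiv}.
\end{proof}

Since $L_D$ is an integer-valued polynomial of degree $|D|$, we also obtain the following.

\begin{Cor}
If $D$ is dent-free, then the normalized volume of $\qstab(D)$ is an integer that depends only on the equivalence class of $D$ among dent-free polyominoes.
\end{Cor}

\section{Lattices and Semi-invariants}\label{sec:quiver}

In this section $D$ is an arbitrary polyomino, and we write $A_k=A_k(D)$. We will show that $\bigoplus_kA_k$ is a finite module over a ring of quiver semi-invariants. To do so, we compare the poles of the two rings along formal arcs.

\subsection{Lattice systems}
For a column $v$, let $I_v$ be its interval of heights. A \emph{link} is a pair $e=\{v,v'\}$ of columns in consecutive positions for which $I_e=I_v\cap I_{v'}$ is nonempty. We call columns and links \emph{nodes}, and we set $\epsilon_c=1$ if the node $c$ is a column and $\epsilon_c=-1$ if it is a link.

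A rectangle $I\times J$ of $D$ passes through $|J|$ columns and the $|J|-1$ links between them. Thus
\begin{equation}\label{eq:euler}
\sum_c\epsilon_c=1,\quad\text{summing over the nodes of any one rectangle.}
\end{equation}
A \emph{strip} is a rectangle of $D$ that cannot be extended to the left or to the right. For each node $c$ and nonempty interval $I\subseteq I_c$, exactly one strip with heights $I$ passes through $c$.

Let $\OO=\C[[t]]$ and $K=\C((t))$. For $a\in K$, let $\pol a=-\operatorname{ord}_ta$ be the order of its pole. If $I\subseteq I'$, we view $K^I$ as a coordinate subspace of $K^{I'}$. All dimensions below are over $\C$.

\begin{Def}
A \emph{lattice system} $\Lambda$ consists of finitely generated $\OO$-modules $\OO^{I_c}\subseteq\Lambda_c\subset K^{I_c}$, one for each node, such that $\Lambda_e\subseteq\Lambda_v$ whenever $v\in e$. Its \emph{cost} is
\[\kappa(\Lambda)=\sum_c\epsilon_c\dim\bigl(\Lambda_c/\OO^{I_c}\bigr).\]
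It \emph{contains} $X\in K^D$ if the restriction $X_v\in K^{I_v}$ lies in $\Lambda_v$ for every column $v$.
\end{Def}

The filtration by strips in the next proof is an analogue of the minimal span bases of coding theory \cite{mceliece}.

\begin{Lemma}\label{lem:upper}
If $\Lambda$ contains $X$ and $f\in A_k$, then $\pol f(X)\leq k\,\kappa(\Lambda)$. In particular, $\kappa(\Lambda)\geq0$.
\end{Lemma}

\begin{proof}
Suppose that for some link $e=\{v,v'\}$ the module $\Lambda_e'=\Lambda_v\cap K^{I_e}$ is larger than $\Lambda_e$. Replace $\Lambda_e$ by $\Lambda_e'$ and $\Lambda_{v'}$ by $\Lambda_{v'}+\Lambda_e'$. The new system contains $X$, and its cost is no larger because $\Lambda_e\subseteq\Lambda_{v'}$. This operation does not increase the largest pole that occurs, so it can be repeated only finitely often. We may therefore assume that $\Lambda_e=\Lambda_v\cap K^{I_e}$ whenever $v\in e$.

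For a strip $\sigma=[a,b]\times J$, the module $\Lambda_\sigma=\Lambda_c\cap K^{[a,b]}$ is now the same for all nodes $c$ of $\sigma$. Put
\[\Lambda_\sigma^\circ=\OO^{[a,b]}+(\Lambda_\sigma\cap K^{[a+1,b]})+(\Lambda_\sigma\cap K^{[a,b-1]}),\qquad m_\sigma=\dim\Lambda_\sigma/\Lambda_\sigma^\circ.\]
Fix a node $c$, and let $d(a,b)$ be the dimension of $(\Lambda_c\cap K^{[a,b]})/\OO^{[a,b]}$, which is $0$ if $a>b$. In $\Lambda_\sigma/\OO^{[a,b]}$, the last two summands of $\Lambda_\sigma^\circ$ give the classes whose $a$th, respectively $b$th, coordinate lies in $\OO$. Hence for the strip $\sigma$ through $c$ with heights $[a,b]$,
\[m_\sigma=d(a,b)-d(a+1,b)-d(a,b-1)+d(a+1,b-1).\]
The sum over all $[a,b]\subseteq I_c$ telescopes to $\dim\Lambda_c/\OO^{I_c}$. By \eqref{eq:euler} it follows that $\kappa(\Lambda)=\sum_\sigma m_\sigma$.

We now build an $\OO$-submodule of $K^D$, starting from $\OO^D$. Take the strips $\sigma=I\times J$ in order of increasing $|I|$, and for each one adjoin the module $\Lambda_\sigma\otimes\OO^J$ of matrices supported on $\sigma$ with all columns in $\Lambda_\sigma$. When we reach $\sigma$, the module $\Lambda_\sigma^\circ\otimes\OO^J$ is already present. Using a composition series of $\Lambda_\sigma/\Lambda_\sigma^\circ$, we can therefore adjoin $\Lambda_\sigma\otimes\OO^J$ in $m_\sigma$ steps of the form
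\[\LL\longmapsto\LL+\xi\otimes\OO^J,\qquad\text{where }\xi\in K^I\text{ and }t\xi\otimes\OO^J\subseteq\LL.\]
There are $\kappa(\Lambda)$ steps in all. The final module contains $X$, since each column $v$ lies in a strip $\sigma$ with $\Lambda_\sigma=\Lambda_v$.

We have $\pol f\leq0$ on $\OO^D$, so it suffices to show that each step raises the bound on $\pol f$ by at most $k$. Suppose that $\pol f\leq N$ on $\LL$, and let $X'\in\LL$ and $\eta\in\OO^J$. The polynomial $\varphi(s)=f(X'+s\,t\xi\otimes\eta)\in K[s]$ has degree at most $k$, because the condition defining $A_k$ is a polynomial identity and so holds over $K$. For $s\in\C$ we have $\pol\varphi(s)\leq N$. By interpolation, the same bound holds for the coefficients of $\varphi$. Thus $f(X'+\xi\otimes\eta)=\varphi(t^{-1})$ has a pole of order at most $N+k$.

The last assertion is the case $f=1$, $k=1$, $X=0$.
\end{proof}

\subsection{Semi-invariants}
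Let $V$ be the vector space whose points consist of
\begin{itemize}
\item a linear map $\phi_{e,v}\colon\C^{I_e}\to\C^{I_v}$ for each link $e$ and each $v\in e$,
\item a vector $u_{c,i}\in\C^{I_c}$ for each node $c$ and each $i\in I_c$, and
\item a vector $w_v\in\C^{I_v}$ for each column $v$.
\end{itemize}
This is the representation space of a framed quiver. The group $G=\prod_cGL(\C^{I_c})$ acts on $V$ by change of basis. Let $\chi(g)=\prod_c(\det g_c)^{\epsilon_c}$, and let
\[B_k=\{F\in\C[V]:F(g\rho)=\chi(g)^kF(\rho)\text{ for all }g\in G,\ \rho\in V\}.\]
The ring $B=\bigoplus_{k\geq0}B_k$ is finitely generated because $G$ is reductive. Acting by $s$ at links and by $s^2$ at columns contracts $V$ to the origin as $s\to0$, so $B_0=\C$.

For $X\in\C^D$, let $\rho(X)\in V$ be the point where the $\phi_{e,v}$ are the inclusions, the $u_{c,i}$ are the standard basis vectors, and $w_v=X_v$. The same definition applies over $K$.

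\begin{Lemma}\label{lem:lower}
\begin{enumerate}[(a)]
\item If $F\in B_k$, then $F\circ\rho\in A_k$.
\item For every $X\in K^D$ there are a lattice system $\Lambda$ containing $X$, an integer $m\geq1$, and $F\in B_m$ such that $\pol F(\rho(X))=m\,\kappa(\Lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Lambda$ contain $X$, and choose $g\in G(K)$ with $g_c\OO^{I_c}=\Lambda_c$. Then $\pol\chi(g)=\kappa(\Lambda)$, and $g^{-1}\rho(X)$ has entries in $\OO$. Let $\bar\rho\in V$ be its reduction modulo $t$. For $F\in B_k$ we have $F(\rho(X))=\chi(g)^kF(g^{-1}\rho(X))$, so
\begin{equation}\label{eq:pole}
\pol F(\rho(X))\leq k\,\kappa(\Lambda),\quad\text{with equality if }F(\bar\rho)\neq0.
\end{equation}

For (a), let $X=X_0+t^{-1}\xi\otimes\eta$, where $X_0\in\C^D$ and $\xi\otimes\eta\neq0$ is a rank one direction on a rectangle $R$. Put $\Lambda_c=\OO^{I_c}+\OO t^{-1}\xi$ at the nodes of $R$, and $\Lambda_c=\OO^{I_c}$ elsewhere. This system contains $X$ and has cost $1$ by \eqref{eq:euler}. By \eqref{eq:pole}, $F(\rho(X))$ has degree at most $k$ in $t^{-1}$.

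For (b), choose $\Lambda$ of minimum cost among the systems containing $X$. This is possible because costs are nonnegative integers. We need $m\geq 1$ and $F\in B_m$ with $F(\bar\rho)\neq0$. By the Hilbert--Mumford criterion \cite[Proposition 2.5]{king}, these exist if $\langle\chi,\lambda\rangle\geq0$ for every one-parameter subgroup $\lambda$ of $G$ for which $\lim_{s\to0}\lambda(s)\bar\rho$ exists.

Given such a $\lambda$, identify $W_c=\Lambda_c/t\Lambda_c$ with $\C^{I_c}$ by means of $g_c$. Let $W_c^n$ be the sum of the weight spaces of $\lambda$ in $W_c$ with weight at least $n$. Since the limit exists, the maps of $\bar\rho$ send $W_e^n$ into $W_v^n$, and the vectors of $\bar\rho$ lie in the spaces $W_c^0$. Moreover,
\[\langle\chi,\lambda\rangle=\sum_{n\geq1}\sum_c\epsilon_c\dim W_c^n-\sum_{n\leq0}\sum_c\epsilon_c\dim(W_c/W_c^n).\]
Let $\Lambda_c^n\subseteq\Lambda_c$ be the preimage of $W_c^n$. For $n\geq1$, the modules $t^{-1}\Lambda_c^n$ form a lattice system containing $X$, of cost $\kappa(\Lambda)+\sum_c\epsilon_c\dim W_c^n$. For $n\leq0$, the modules $\Lambda_c^n$ form a lattice system containing $X$, of cost $\kappa(\Lambda)-\sum_c\epsilon_c\dim(W_c/W_c^n)$. By minimality, every $n$ makes a nonnegative contribution to $\langle\chi,\lambda\rangle$.
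\end{proof}

By Lemma~\ref{lem:lower}(a), sending $F\in B_k$ to $(F\circ\rho)z^k$ defines a ring homomorphism from $B$ to $A=\bigoplus_kA_kz^k\subseteq\C[X,z]$.

\begin{Prop}\label{prop:finite}
The ring $A$ is a finitely generated $B$-module.
\end{Prop}

\begin{proof}
Let $B'$ be the image of $B$. The integral closure of $B'$ in the field $\C(X,z)$ is a finite $B'$-module, so it suffices to show that each nonzero $h=fz^k$ with $f\in A_k$ and $k\geq1$ is integral over $B'$.

If it is not, then $1/h$ is not a unit in $B'[1/h]$, so it vanishes at some point of $\operatorname{Spec}B'[1/h]$. The open set $\{h\neq0\}\subseteq\C^D\times\C$ maps dominantly to this variety. By curve selection, there is a point $(X,z)\in K^D\times K$ at which all elements of $B'$ take values in $\OO$ while $\pol h>0$. Take $\Lambda$ and $F$ as in Lemma~\ref{lem:lower}(b). Since $F(\rho(X))z^m\in\OO$, we have $\kappa(\Lambda)+\pol z\leq0$. Lemma~\ref{lem:upper} then gives $\pol h\leq k(\kappa(\Lambda)+\pol z)\leq0$, a contradiction.
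\end{proof}

\subsection{Proof of Theorem~\ref{th:hilbert}}
The following is a form of Kempf's descent lemma \cite{DN}. We include a proof.

\begin{Lemma}\label{lem:descent}
Let a reductive group $G$ act linearly on $V$, with connected stabilizers and with only constant invariants. Let $B=\bigoplus_{n\geq0}B_n$ be the ring of semi-invariants for the powers $\chi^n$ of a character. Then the Hilbert function of any finitely generated graded $B$-module is eventually a polynomial.
\end{Lemma}

\begin{proof}
Suppose that $F\in B_m$ with $m\geq1$, and that $F(\rho)\neq0$. We claim that some element of degree $jm+1$, for some $j\geq0$, is also nonzero at $\rho$. In the affine variety $U=\{F\neq0\}$, the closure of $G\rho$ contains a closed orbit $G\rho_0$. The character $\chi^m$ is trivial on the stabilizer of $\rho_0$. This stabilizer is connected, so $\chi$ is trivial on it as well. Hence $g\rho_0\mapsto\chi(g)$ is a regular function on $G\rho_0$. As $G$ is reductive, it extends to a semi-invariant $h$ of weight $\chi$ on $U$. Then $h(\rho)\neq0$, since otherwise $h$ would vanish on the closure of $G\rho$. For large $j$ we have $hF^j\in B_{jm+1}$, proving the claim.

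Now let $\zeta\neq1$ be a root of unity, and let $\mathfrak a$ be the ideal generated by the $B_n$ with $\zeta^n\neq1$. We have $B=\C[V\times\C]^G$, where $G$ acts on $\C$ by $\chi^{-1}$, so every maximal ideal of $B$ comes from a point of $V\times\C$. Since $\zeta^m$ and $\zeta^{jm+1}$ cannot both equal $1$, the claim shows that the only maximal ideal containing $\mathfrak a$ is $\bigoplus_{n>0}B_n$. Therefore $B$ is finite over a subalgebra generated by finitely many homogeneous elements whose degrees $n$ satisfy $\zeta^n\neq1$. It follows that the Hilbert series of a finitely generated graded $B$-module has no pole at $\zeta$. Its only possible pole is thus at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hilbert}]
Let $T$ be the torus with one coordinate $\tau_h$ for each line $h$ of $D$. It acts on $\C^D$ by rescaling lines. Let it act on $V$ by $w_v\mapsto\tau_vw_v$ and $u_{c,i}\mapsto\tau_h^{-1}u_{c,i}$, where $h$ is the row passing through $c$ at height $i$. This action commutes with $G$. The stabilizer in $G\times T$ of a point of $V$ is defined by the equations
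\[g_v\phi_{e,v}=\phi_{e,v}g_e,\qquad g_cu_{c,i}=\tau_hu_{c,i},\qquad g_vw_v=\tau_v^{-1}w_v.\]
These are linear in the entries of $g$, the $\tau_h$ for rows $h$, and the $\tau_v^{-1}$ for columns $v$. So the stabilizer is a nonempty Zariski open subset of an affine space, and is connected. Setting $\tau=1$ shows the same for stabilizers in $G$. The first assertion now follows from Proposition~\ref{prop:finite} and Lemma~\ref{lem:descent}.

For the second, let $g_\tau\in G$ be diagonal, with entry $\tau_h$ wherever the row $h$ passes through a node. Then $\rho(\tau X)=(g_\tau,\tau)\rho(X)$, and $\chi(g_\tau)$ is the product of the $\tau_h$ over all rows by \eqref{eq:euler}. So if $F\in B_k$ satisfies $F(\tau\rho)=\tau^\beta F(\rho)$, then $F\circ\rho$ has margins $\beta+k\mathbf 1_{\mathrm{rows}}$. Assigning these margins to $F$ makes $B\to A$ a map of rings graded by pairs $(k,\gamma)$.

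Fix $k\geq1$ and $\gamma$. The parts of $A$ and $B$ with degrees in $\Z\cdot(k,\gamma)$ are the invariants of a diagonalizable group. Hence $\bigoplus_n(A_{nk})_{n\gamma}$ is a finitely generated module over $\bigoplus_n(B_{nk})_{n\gamma}$. The latter is the ring of semi-invariants for the powers of one character of $G\times T$, and Lemma~\ref{lem:descent} applies again.
\end{proof}

\section{Dents and Periodicity}\label{sec:dents}

Some polyominoes with dents do have polynomial Ehrhart functions. For instance, the graph of the $3\times3$ dent itself is a wheel with six spokes, which is perfect. We do not classify such polyominoes. In this section we show that no size of dent can be permitted in Theorem~\ref{th:main}(a), and that convexity cannot replace the hypothesis.

\subsection{Polyominoes with one dent}

\begin{Th}\label{th:onedent}
For all $r,s\geq2$ there is a polyomino with exactly one dent, of size $(r+1)\times(s+1)$, whose Ehrhart function is not a polynomial.
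\end{Th}

We will use the following lemma to pass to a face.

\begin{Lemma}\label{lem:moments}
Let $P$ be a rational polytope, and let $\ell(x,k)$ be an integral linear form that is nonnegative for $x\in kP$. Suppose that for each $j\geq0$ the sum of $\ell(x,k)^j$ over the lattice points of $kP$ is a polynomial in $k$. Then the number of lattice points of $kP$ with $\ell(x,k)=0$ is eventually a polynomial in $k$.
\end{Lemma}

\begin{proof}
Let $\Phi_k(y)=\sum_xy^{\ell(x,k)}$. The series $\sum_k\Phi_k(y)z^k$ is rational, with a denominator $\prod_i(1-y^{a_i}z^N)$ in which $N\geq1$ and all $a_i\geq0$. So for each residue $c$ modulo $N$ and all large $k\equiv c$,
\[\Phi_k(y)=\sum_{a\geq0}R_{a,c}(k,y)\,y^{ak/N},\]
where the sum is finite and $R_{a,c}$ is polynomial in $k$ and rational in $y^{1/N}$. Put $y=e^\tau$. Each Laurent coefficient in $\tau$ of the right side is a polynomial in $k$, and by hypothesis it does not depend on $c$. Distinct exponential functions of $k$ are independent over the polynomials, so $R_{a,c}$ does not depend on $c$. For large $k$, the terms with $a>0$ vanish at $y=0$. Thus $\Phi_k(0)$ is the constant term of $R_{0,c}$ at $y=0$, a polynomial in $k$ independent of $c$.
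\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:onedent}]
Let $D$ consist of $[0,r]\times[0,s]$ with $(0,s)$ and $(r,0)$ removed, together with the six boxes
\begin{equation}\label{eq:loop}
(0,-1),\ (-1,-1),\ (-2,-1),\ (-2,0),\ (-2,1),\ (-1,1).
\end{equation}
Call the rows at heights $1,\dots,r-1$ and the columns at positions $2,\dots,s-1$ \emph{special}. Lengthen each special line $h$ by $n_h\geq0$ boxes: odd rows to the right, even rows to the left, odd columns downward, and even columns upward. Call the result $D_{\mathbf n}$. Neither the new boxes nor those in \eqref{eq:loop} lie in a $2\times2$ square. Hence $[0,r]\times[0,s]$ is the only dent of $D_{\mathbf n}$, and
\[L_{D_{\mathbf n}}(k)=\sum_x\prod_{h\text{ special}}\binom{k-\gamma_h(x)+n_h}{n_h},\]
summed over the fillings $x$ of $D$ with $H_D(x)\leq k$.

Suppose that all $L_{D_{\mathbf n}}$ are polynomials. The products above span all polynomials in the quantities $k-\gamma_h(x)$. So Lemma~\ref{lem:moments} applies to the form $\ell$ given by $k$ minus the sum of the row at height $1$, plus the sums of the other special lines. It follows that the number $N(k)$ of fillings in which the row at height $1$ has sum $k$ and the other special lines vanish is eventually a polynomial. We show that this is false.

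Write $c,d,l,t,m,u,w$ for the entries at $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, $(1,s)$, $(r,1)$, $(r,s)$. Write $e,e_1,g,g_1,f,f_1$ for the entries at the boxes \eqref{eq:loop}, in order. The constraints on these nonnegative integers are
\begin{gather}
\begin{gathered}
c+d+t,\quad c+l+t,\quad t+m+w,\quad t+u+w,\quad d+t+u+f+f_1\ \leq\ k,\\
l+t+m=k,
\end{gathered}\label{eq:core}\\
c+d+e,\quad e+e_1+g,\quad g+g_1+f\ \leq\ k.\label{eq:outer}
\end{gather}
The constraints \eqref{eq:core} define the $k$th dilate of a lattice polytope. Indeed, it is a face of a pyramid, with apex $t=1$, over the matching polytope of a hexagon with two pendant edges.

Given a solution of \eqref{eq:core}, put $p=k-c-d$ and $q=k-f$. The number of solutions $(e,e_1,g,g_1)$ of \eqref{eq:outer} is
\[\sum_{e=0}^p\sum_{g=0}^q(q-g+1)(k-e-g+1)_+,\]
where $a_+=\max(a,0)$. Write $(k-e-g+1)_+=(k-e-g+1)+(e+g-k-1)_+$. The first part sums to a polynomial in $p,q,k$. With $n=p+q-k$, the second sums to $\binom{n+2}4$ if $n\geq-2$, and to $0$ otherwise. The polynomial $\binom{n+2}{4}$ equals $\binom{1-n}4$. So the count is a polynomial in $p,q,k$, minus $\binom{j+4}4$ if $c+d+f=k+3+j$ with $j\geq0$.

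A polynomial summed over the dilates of a lattice polytope gives a polynomial in $k$. Thus $N(k)$ is a polynomial minus $C(k)$, where $C(k)$ is the sum of $\binom{j+4}4$ over the solutions of \eqref{eq:core} with $j\geq0$. To compute $C(k)$, put $a=k-t-c-d$ and $b=k-t-d-f$. Then
\[k=2t+3+j+a+b+d,\qquad c=t+3+j+b,\qquad f=t+3+j+a,\]
and $t,j,a,b,d$ are arbitrary nonnegative integers. The remaining constraints reduce to $w\leq l\leq a+d$ and $u+f_1\leq b$, which have $\binom{a+d+2}2\binom{b+2}2$ solutions. Therefore
\[\sum_kC(k)z^k=\frac{z^3}{(1-z^2)(1-z)^8}\sum_{i\geq0}(i+1)\binom{i+2}2z^i=\frac{z^3(1+2z)}{(1-z^2)(1-z)^{12}}.\]
This has a pole at $z=-1$, so $N(k)$ is not eventually a polynomial.
\end{proof}

\subsection{A convex polyomino}

\begin{Th}\label{th:convex}
Let $D$ be the convex polyomino with $14$ boxes in Figure~\ref{fig:convex}. The Ehrhart quasi-polynomial of $\qstab(D)$ has period $2$. Its coefficient of $k$ is smaller by $2^{-14}$ for even $k$ than for odd $k$.
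\end{Th}

The mirror image of $D$ is a skew shape, so reflecting a polyomino can destroy polynomiality.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}[scale=0.7,thick]
\boxrow{0}{0}{1}\boxrow{1}{0}{2}\boxrow{2}{0}{3}\boxrow{3}{1}{3}\boxrow{4}{2}{3}
\node at (0.5,0.5){$a$};\node at (1.5,0.5){$b$};
\node at (0.5,1.5){$c$};\node at (1.5,1.5){$d$};\node at (2.5,1.5){$e$};
\node at (0.5,2.5){$f$};\node at (1.5,2.5){$g$};\node at (2.5,2.5){$g'$};\node at (3.5,2.5){$f'$};
\node at (1.5,3.5){$e'$};\node at (2.5,3.5){$d'$};\node at (3.5,3.5){$c'$};
\node at (2.5,4.5){$b'$};\node at (3.5,4.5){$a'$};
\end{scope}
\begin{scope}[shift={(7.5,1.75)},scale=1.3,every node/.style={inner sep=2pt}]
\node (d) at (0,0){$d$};\node (D) at (1,0){$d'$};
\node (a) at (-1,0){$a$};\node (A) at (2,0){$a'$};
\node (b) at (-0.5,0.87){$b$};\node (B) at (1.5,-0.87){$b'$};
\node (c) at (-0.5,-0.87){$c$};\node (C) at (1.5,0.87){$c'$};
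\node (e) at (0.5,-0.87){$e$};\node (E) at (0.5,0.87){$e'$};
\node (f) at (-1.5,-0.87){$f$};\node (F) at (2.5,0.87){$f'$};
\foreach \p/\q in {f/a,f/c,a/b,a/c,a/d,b/d,b/E,c/d,c/e,d/e,d/E,d/D,F/A,F/C,A/B,A/C,A/D,B/D,B/e,C/D,C/E,D/E,D/e}{\draw (\p)--(\q);}
\end{scope}
\end{tikzpicture}
\caption{The polyomino $D$ of Theorem~\ref{th:convex} and the graph $\Gamma$.}
\label{fig:convex}
\end{figure}

We use the same letter for a box and its coordinate. Rotation by $180^\circ$ exchanges primed and unprimed letters. The maximal chains are $fgg'f'$ and $dgg'd'$, together with
\[abdg,\quad acdg,\quad acfg,\quad bdge',\quad cdeg',\quad cdgg',\quad cfgg',\quad deg'd'\]
and their rotations. A chain is \emph{tight} at $x$ if its sum is $1$. If a stable set $U\subseteq\supp x$ meets every maximal chain that is tight at $x$, then its indicator vector $\mathbf 1_U$ lies in the smallest face containing $x$.

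Let $Z=\{f,a,d,e,b',a',f'\}$, which is an induced $7$-cycle of $G_D$. Put $v_0=\frac12\mathbf 1_Z$ and $v_1=v_0+\frac12\mathbf 1_{\{e'\}}$, and let $v_0',v_1'$ be their rotations.

\begin{Lemma}\label{lem:faces}
The fractional vertices of $\qstab(D)$ are $v_0,v_1,v_0',v_1'$. A face of positive dimension with no integral vertex is one of the segments $v_0v_1$, $v_0'v_1'$, $v_1v_1'$.
\end{Lemma}

\begin{proof}
Let $x$ be a vertex with $g>0$. The maximal chains avoiding $g$ are
\[cdeg',\quad deg'd',\quad b'd'g'e,\quad a'b'd'g',\quad a'c'd'g',\quad a'c'f'g'.\]
If $e=0$, the first two are not tight, since replacing $e$ by $g$ gives a chain. Likewise the last two are not tight if $a'=0$. The third is not tight if $e=0<a'$, the fourth is not tight if $a'=0<e$, and neither is tight if $e=a'=b'=0$. Let $U$ be the intersection of $\supp x$ with $\{g,e,a'\}$ if $e+a'>0$, and with $\{g,b'\}$ otherwise. Then $U$ is stable and meets every tight chain, so $x=\mathbf 1_U$. By symmetry, $g=g'=0$ at every fractional vertex.

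The face $g=g'=0$ is the polytope of the graph $\Gamma$ in Figure~\ref{fig:convex}, cut by the inequality $f+f'\leq1$. The induced cycles of $\Gamma$ of length at least $4$ are the hexagons around $d$ and $d'$ and the octagon around both. There is no induced complement of a cycle of length at least $7$, since after deleting $f$ and $f'$ only four vertices have degree at least $4$. So $\Gamma$ is perfect.

A fractional vertex $x$ is therefore the midpoint of an edge of the polytope of $\Gamma$ joining $\mathbf 1_U$ and $\mathbf 1_{U'}$, where $f,f'\in U\setminus U'$. The symmetric difference of $U$ and $U'$ induces a bipartite graph. It is connected, since otherwise exchanging one component would write $x$ as the midpoint of another pair of vertices. So it contains an induced path of even length from $f$ to $f'$. Inspecting Figure~\ref{fig:convex}, the induced paths from $f$ to $f'$ all have five edges, except for $f,a,d,e,b',a',f'$ and its rotation. Up to rotation, then, $x$ equals $\frac12$ on $Z$. This forces $b=c=c'=d'=0$ and $e'\in\{0,\frac12\}$. Both choices are vertices, because the incidence matrix of an odd cycle is invertible.

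Finally, the stable set $\{a,d',f'\}$ meets every maximal chain that is tight at $v_0$ except $cdeg'$, which is tight at neither $v_0'$ nor $v_1'$. So a face containing $v_0$ and either $v_0'$ or $v_1'$ has an integral vertex. The second assertion follows by symmetry.
\end{proof}

We use the local formula of Berline and Vergne \cite{BV}. They attach to each pointed rational affine cone $\mathfrak a$ a function $\mu(\mathfrak a)$, analytic near $0$ and invariant under lattice translations of $\mathfrak a$. Writing $\mathfrak t(\cdot,F)$ for the transverse cone along a face $F$, they prove that
\begin{equation}\label{eq:BV}
\sum_{x\in\mathfrak a\text{ integral}}e^{\langle\xi,x\rangle}=\sum_F\mu(\mathfrak t(\mathfrak a,F))(\xi)\int_Fe^{\langle\xi,x\rangle}dx
\end{equation}
as meromorphic functions, and that a rational polytope $P$ has $\sum_F\mu(\mathfrak t(P,F))(0)\operatorname{vol}F$ lattice points. Here $F$ runs over faces, and measures are normalized by the lattice.

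\begin{proof}[Proof of Theorem~\ref{th:convex}]
The vertices are half-integral, so the period divides $2$. In the formula for $k\qstab(D)$, the value of $\mu$ at a face with an integral vertex does not depend on $k$. The coefficient of $k$ comes from the edges. The three segments of Lemma~\ref{lem:faces} are edges, as the coordinates below show, and each has lattice length $\frac12$.

For such an edge $E$, write its transverse cone as $v+C$, where $C$ has its apex at the origin, and let $M$ be the lattice of the quotient space. The coefficient of $k$ for even $k$ minus that for odd $k$ is
\[\frac12\sum_E\delta(E),\qquad\text{where }\delta(E)=\mu(C)(0)-\mu(v+C)(0).\]
Apply \eqref{eq:BV} to $C$ and to $v+C$, and divide the second identity by $e^{\langle\xi,v\rangle}$. The terms from faces of positive dimension agree, because every face properly containing $E$ has an integral vertex. Hence
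\[\mu(C)(\xi)-\mu(v+C)(\xi)=\sum_{y\in C\cap M}e^{\langle\xi,y\rangle}-\sum_{y\in C\cap(M-v)}e^{\langle\xi,y\rangle}.\]
Suppose that $\pi$ is a linear form that is positive on $C\setminus\{0\}$, even on $M$, and odd on $M-v$. Then $\delta(E)$ is the value at $q=-1$ of the rational function $\sum q^{\pi(y)}$, summed over $y\in C\cap(M\cup(M-v))$.

First let $E=v_0v_1$, so that the quotient forgets the coordinate $e'$. The cone $C$ is defined by the nonnegativity of $b,c,d',c',g,g'$ and of seven slacks. These are
\[\sigma_1=-(a+d+g+\max(b,c)),\qquad\sigma_2=-(d+e+g'+\max(c,d')),\]
and the negatives $\sigma_3,\dots,\sigma_7$ of the sums over $b'd'g'e$, $a'b'd'g'$, $a'c'f'g'$, $fgg'f'$, $acfg$. The incidence matrix of the cycle $Z$ has determinant $2$, and these thirteen quantities identify $M\cup(M-v)$ with $\Z^{13}$. The form
\begin{align*}
\pi&=\sigma_1+\dots+\sigma_7+\max(b,c)+\max(c,d')+c+c'+g+g'\\
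&=-2\Bigl(d'+g+2g'+\sum_{p\in Z}y_p\Bigr)
\end{align*}
has the required properties. Since $\sum_{b\geq0}q^{\max(b,c)}=q^c\bigl(c+\frac1{1-q}\bigr)$, we obtain
\[\sum q^{\pi}=\frac1{(1-q)^{10}}\sum_{c\geq0}q^{3c}\Bigl(c+\frac1{1-q}\Bigr)^2.\]
At $q=-1$, the rational functions $\sum c^2q^{3c}$, $\sum cq^{3c}$, and $\sum q^{3c}$ take the values $0$, $-\frac14$, and $\frac12$. So $\delta(E)=2^{-10}(0-\frac14+\frac18)=-2^{-13}$. By symmetry, the same holds for $v_0'v_1'$.

Now let $E=v_1v_1'$. The chains tight along $E$ are $fgg'f'$ together with $abdg$, $acfg$, $bdge'$, $deg'd'$ and their rotations. The cone $C$ is defined by the nonnegativity of their nine slacks and of $c,c',g,g'$. Normalize $b=0$ in the quotient. The slacks of $bdge'$ and $dge'd'$ then determine $d'$, the other seven determine the coordinates on $Z$ as before, and $e'$ is determined last. So these thirteen coordinates again identify $M\cup(M-v)$ with $\Z^{13}$. Their sum $\pi$ has even coefficients in the original variables and equals $9$ at $-v$. Thus $\sum q^\pi=(1-q)^{-13}$ and $\delta(E)=2^{-13}$.

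The difference of the two coefficients is $\frac12(2^{-13}-2\cdot2^{-13})=-2^{-14}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} N. Berline and M. Vergne, Local Euler--Maclaurin formula for polytopes, \emph{Mosc. Math. J.} 7 (2007), 355--386.

\bibitem{BF} R. Biswal and G. Fourier, Minuscule Schubert varieties: poset polytopes, PBW-degenerated Demazure modules, and Kogan faces, arXiv:1410.1126.

\bibitem{SPGT} M. Chudnovsky, N. Robertson, P. Seymour, and R. Thomas, The strong perfect graph theorem, \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{chvatal} V. Chv\'atal, On certain polytopes associated with graphs, \emph{J. Combin. Theory Ser. B} 18 (1975), 138--154.

\bibitem{dauvergne} D. Dauvergne, Hidden invariance of last passage percolation and directed polymers, arXiv:2002.09459.

\bibitem{DW} H. Derksen and J. Weyman, On the Littlewood--Richardson polynomials, \emph{J. Algebra} 255 (2002), 247--257.

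\bibitem{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, \emph{Invent. Math.} 97 (1989), 53--94.

\bibitem{FFL} E. Feigin, G. Fourier, and P. Littelmann, PBW filtration and bases for irreducible modules in type $A_n$, \emph{Transform. Groups} 16 (2011), 71--89.

\bibitem{galashin} P. Galashin, Symmetries of stochastic colored vertex models, arXiv:2003.06330.

\bibitem{hirai} H. Hirai, Computing the degree of determinants via discrete convex optimization on Euclidean buildings, arXiv:1805.11245.

\bibitem{JK} V. Jel\'inek and M. Karpilovskij, Fillings of skew shapes avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} 22(2) (2021), \#8.

\bibitem{JL} J. Johnson and R. I. Liu, Piecewise-linear promotion and RSK in rectangles and moon polyominoes, arXiv:2210.04326.

\bibitem{king} A. D. King, Moduli of representations of finite dimensional algebras, \emph{Quart. J. Math.} 45 (1994), 515--530.

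\bibitem{mceliece} R. J. McEliece, On the BCJR trellis for linear block codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1072--1092.

\bibitem{PY} S. Poznanovi\'c and C. H. Yan, Maximal increasing sequences in fillings of almost-moon polyominoes, arXiv:1403.6223.

\bibitem{rubey} M. Rubey, Increasing and decreasing sequences in fillings of moon polyominoes, \emph{Adv. in Appl. Math.} 47 (2011), 57--87.

\bibitem{stanley} R. P. Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} 1 (1986), 9--23.

\end{thebibliography}

\end{document}
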